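\documentclass{amsart}
\usepackage{amssymb,amsmath}

\title[BV threefolds and Gromov--Witten invariants]{Borcea--Voisin Calabi--Yau threefolds are determined by their Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\id}{id}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

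\begin{abstract}
We prove that a Calabi--Yau threefold with the same Gromov--Witten invariants as a Borcea--Voisin threefold, and with a K\"ahler class in common, is a complex deformation of it. The same holds for all smooth birational Calabi--Yau models. Thus symplectic and complex deformation equivalence agree for these threefolds, and a mirror of Borcea--Voisin type is unique, whichever construction produces it.
\end{abstract}

\maketitle

\section{Introduction}

Borcea~\cite{borcea} and Voisin~\cite{voisin} attach a Calabi--Yau threefold $Z$ to an elliptic curve $E$ and a K3 surface $S$ with a non-symplectic involution $\sigma$, by resolving $(E\times S)/\langle -\id_E\times\sigma\rangle$. Nikulin's $75$ types $(r,a,\delta)$ of involutions give $75$ families, and the exchange $r\leftrightarrow 20-r$ arranges most of them in mirror pairs. Artebani, Boissi\`ere and Sarti~\cite{ABS} showed for $25$ families that the Berglund--H\"ubsch--Chiodo--Ruan transposition rule gives the same pairs up to birational equivalence. Chiodo--Kalashnikov--Veniani~\cite{CKV} extended this comparison, and Lee~\cite{lee} recovered the pairs by smoothing unions of quasi-Fano threefolds.

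Each of these results compares two particular constructions. Behind them lies a question that refers to no construction. A mirror family prescribes only symplectic invariants of its partner, namely its Gromov--Witten invariants. Do these invariants determine the partner up to complex deformation? In particular, are two Calabi--Yau threefolds that are symplectic deformations of each other also complex deformations of each other?

The second question goes back to the work of Wilson~\cite{W2,W3}, who proved that two such threefolds, if general in moduli, have the same K\"ahler cone and the same types of extremal contractions. The diffeomorphism type does not suffice, by an example of Gross and Ruan (see~\cite{W2}). Later work, such as~\cite{W4,bdd}, concerns the finiteness of the set of families with given invariants rather than their uniqueness.

In Theorem~\ref{th:main} we answer both questions positively for all simply connected Borcea--Voisin threefolds, and for every threefold obtained from them by deformations and flops. This covers $74$ of the $75$ types, with Picard numbers from $6$ to $61$; for the remaining type see Remark~\ref{rm:enriques}. The theorem also controls the marking: \emph{an isomorphism of second cohomology groups that preserves the cubic form, the second Chern class and the genus zero Gromov--Witten invariants, and sends one K\"ahler class to a K\"ahler class, is induced by a complex deformation.}

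A general deformation of $Z$ is usually not a quotient of a product, so one cannot expect to find $E$ and $S$ inside the unknown threefold $X$. We first write down a larger irreducible family of resolved double covers that contains $Z$ (Section~\ref{ss:family}). We then show that $X$ is a double cover of the right kind (Section~\ref{ss:cover}). The central step is to prove that four cohomology classes inherited from $Z$ are prime divisors on $X$ (Section~\ref{ss:sections}). They force the branch equation to be a square on four fibres, and they determine the resolution (Section~\ref{ss:identify}). Wilson's results link this to Gromov--Witten invariants (Section~\ref{ss:main}), and Section~\ref{s:cons} gives the consequences for mirror symmetry.

\section{Preliminary results}

A \emph{Calabi--Yau threefold} is a simply connected smooth complex projective threefold $X$ with trivial canonical bundle. Then $h^{2,0}(X)=0$ and $\Pic(X)=H^2(X,\IZ)$ is torsion free. A \emph{parallel transport} $H^2(X,\IZ)\to H^2(X',\IZ)$ is an isomorphism induced by a finite chain of isomorphisms and of paths in smooth proper families of Calabi--Yau threefolds.

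\subsection{K3 surfaces with a non-symplectic involution}

We refer to~\cite{nikulinfactor}. Let $L\subset H^2(S,\IZ)$ be the invariant lattice of $\sigma$. It is hyperbolic and $2$-elementary, with invariants $(r,a,\delta)$. We assume throughout that $\sigma$ has a fixed point, which excludes only the type $(10,10,0)$. The quotient $q\colon S\to B$ is then a double cover of a smooth rational surface of Picard number $r$. It is branched along a smooth curve
\[
C=C_1\sqcup\dots\sqcup C_n\in|-2K_B|.
\]
Two of the $C_i$ have genus one only for the type $(10,8,0)$. The following marked form of Nikulin's connectedness theorem is well known.

\begin{prop}\label{pr:nikulin}
Let $(S,\sigma)$, $(S',\sigma')$ have invariant lattices $L$, $L'$. Let $\psi\colon L\to L'$ be an isometry sending some ample class $\ell$ to an ample class. Then $\psi$ is induced by a deformation of $(S,\sigma)$ to $(S',\sigma')$.
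\end{prop}

\begin{proof}
By \cite[Theorems 3.6.2, 3.6.3]{nikulinforms}, $\psi$ extends to an isometry of the K3 lattices; the definite case $L^\perp=\langle2\rangle^2$ is immediate. The lattice $L^\perp$ has an orthogonal summand $U$ if $r+a\le20$ and the type is not $(14,6,0)$, and a summand $U(2)$ or $\langle 2\rangle$ otherwise. Changing the sign on this summand acts trivially on the discriminant group and exchanges the two components of the period domain of $L^\perp$. We may therefore assume that the two periods lie in the same component. Remove from it the hyperplanes orthogonal to the $(-2)$-classes of $\ell^\perp$, which form a locally finite family. The complement is connected. By the Torelli theorem and the surjectivity of the period map, it parametrizes marked K3 surfaces on which $\ell$ is ample and $(\id_L,-\id_{L^\perp})$ is induced by an involution.
\end{proof}

\subsection{Fibrations}

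\begin{theorem}[Oguiso~\cite{oguiso}]\label{th:oguiso}
On a Calabi--Yau threefold, a nef divisor $D$ with $c_2\cdot D>0$ is semiample.
\end{theorem}

\begin{lemma}\label{le:tsen}
Let $X\to\IP^1$ be a K3 fibration of a Calabi--Yau threefold, with fibre class $F$, and let $X_t$ be a smooth fibre. The restriction $H^2(X,\IZ)\to H^2(X_t,\IZ)$ has primitive image. Its kernel is the radical of the form $(D,D')\mapsto F\cdot D\cdot D'$.
\end{lemma}

\begin{proof}
The image contains an ample class, so it is non-degenerate by the Hodge index theorem. This gives the kernel. For the primitivity we may take $t$ very general, so that $\Pic(X_t)$ is the Picard group of the geometric generic fibre. This group is torsion free, so a class with a non-zero multiple in the image is Galois invariant. The Brauer group of $\IC(t)$ vanishes. Hence the class descends to the generic fibre and extends to $X$.
\end{proof}

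\subsection{K\"ahler cones and Gromov--Witten invariants}

For $0\ne\beta\in H_2(X,\IZ)/\text{torsion}$ let $N_\beta$ be the genus zero Gromov--Witten invariant of $X$. The cubic form and the linear form $c_2$ on $H^2(X,\IZ)$ are the Gromov--Witten invariants of degree zero, in genus zero and (up to a constant) in genus one. A fibre of the smooth Kuranishi family is \emph{very general} if it lies outside a suitable countable union of proper analytic subsets.

\begin{theorem}[Wilson]\label{th:wilson}
Let $X$ be a Calabi--Yau threefold.
\begin{enumerate}
\item \cite{W1} The very general small deformations of $X$ all have the same K\"ahler cone $\cK(X)$. It contains the K\"ahler cone of $X$ and is preserved by parallel transports. Its closure is locally rational polyhedral where $D^3>0$. The codimension one faces meeting this region, which we call walls, correspond to extremal birational contractions of a very general deformation.
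\item \cite[Theorem 2]{W2} A symplectic deformation equivalence between Calabi--Yau threefolds preserves $\cK$.
\item \cite{W2,W3} For each wall there is a class $\beta$ vanishing on it with $N_\beta\neq0$.
\item \cite[proof of Corollary 4.1]{W3} The cubic form and the $N_\beta$ determine whether the contraction of a wall is small.
\end{enumerate}
\end{theorem}

Statement (3) is the content of the proof of (2). In (4), a divisor contracted to a point is detected by the degeneracy of the form $D\cdot x\cdot y$ for $D$ on the wall. A divisor contracted to a curve is detected by the instanton number $-2$ of its fibres, since a small contraction has non-negative instanton numbers.

We also use the following facts on flops.

\begin{theorem}\label{th:flop}
Birational Calabi--Yau threefolds are connected by flops of extremal small contractions~\cite{kollar}. Such a flop $X\dashrightarrow X^+$ extends over all small deformations of $X$ \cite[Theorem 11.10]{KM}. The cubic form, the class $c_2$ and the invariants $N_\beta$ of $X^+$ are determined by those of $X$ and the contracted ray (\cite[Proposition 1.1]{W3} and \cite{LR}).
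\end{theorem}

\section{Borcea--Voisin threefolds and their deformations}

\subsection{Intersection numbers}

Let $E\to\IP^1$ be branched at $t_1,\dots,t_4\in\IC$, put $p_j:=t-t_j$, and let $f$ be an equation of $C$. The Borcea--Voisin threefold $Z$ is the blow-up of the double cover
\[
y^2=p_1p_2p_3p_4\,f
\]
of $\IP^1\times B$ along its curves $\{t_j\}\times C_i$ of $A_1$ singularities. Let $D_{ji}$ be the exceptional divisors and $F$ the fibre class of the K3 fibration $Z\to\IP^1$. The fibre over $t_j$ is
\begin{equation}\label{eq:fibre}
F=2P_j+\sum_iD_{ji},
\end{equation}
where $P_j\cong B$ is a section of the elliptic fibration $Z\to B$. Let $\Gamma$ be the fibre class of the latter. We denote a class $H\in\Pic(B)$ and its pullback by the same letter, put $K:=K_B$, and write $(\ \cdot\ )_B$ for intersections on $B$. Let $V\subset H^2(Z,\IQ)$ be the kernel of the restriction to $S$.

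\begin{lemma}\label{le:Z}
Let $H,H',A\in\Pic(B)$, with $A$ ample.
\begin{enumerate}
\item $H^2(Z,\IQ)=\Pic(B)_\IQ\oplus V$, and $F$ and the $D_{ji}$ form a basis of $V$.
\item $H\cdot H'=(H\cdot H')_B\,\Gamma$, and $H\cdot\Gamma=0$, $F\cdot\Gamma=2$, $P_j\cdot\Gamma=1$.
\item $F^2=F\cdot P_j=0$, $P_j\cdot P_k=0$ for $j\ne k$, and $H\cdot P_j^2=(K\cdot H)_B$.
\item $c_2\cdot F=24$ and $c_2\cdot H=-12(K\cdot H)_B$. In particular $c_2\cdot A>0$.
\item $H\cdot D_{ji}^2=-2(H\cdot C_i)_B$. The form $A\cdot D\cdot D'$ on $V$ is negative semidefinite with kernel $\IQ F$.
\item Given positive integers $a_j$, the class $m(F+A)+\sum a_jP_j$ is ample for $m\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) see \cite{borcea,voisin}. Statements (2) and (3) are clear, using adjunction on $P_j$. Over a general very ample curve $H$ lies an elliptic surface whose singular fibres are $(C\cdot H)_B$ fibres of type $I_0^*$. Its Euler number is $c_2\cdot H$, which gives (4). The $D_{ji}$ are disjoint ruled surfaces, and a ruling has degree $-2$ on $D_{ji}$. This gives (5). These rulings are the only curves contracted by $Z\to\IP^1\times B$, and they have degree $1$ on $P_j$ by~\eqref{eq:fibre}. This gives (6).
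\end{proof}

\subsection{A family of resolved double covers}\label{ss:family}

The deformations constructed here are of the kind studied in \cite{KMP,mavlyutov} for toric hypersurfaces. We need a version in which the points $t_j$ may collide in pairs.

Consider $Q:=\{uv=p_1p_2g\}\subset\IC^5$, and let $\widetilde Q\subset Q\times\IP^1\times\IP^1$ be the closure of the graph of $(u:p_1)$ and $(v:p_2)$. It is covered by three copies of $\IC^4$, with coordinates
\[
(p_1,p_2,u/p_1,v/p_2),\qquad (u,p_1/u,p_2,g),\qquad (v,p_2/v,p_1,g).
\]
The map $\widetilde Q\to Q$ has fibres of dimension at most one. It is an isomorphism outside $\Sing Q$, the locus where $u$, $v$ and two of $p_1,p_2,g$ vanish. It is thus small and crepant.

Let $\cP$ be the space of the following data:
\begin{itemize}
\item points $t_1,\dots,t_4\in\IC$ with $\{t_1,t_2\}\cap\{t_3,t_4\}=\emptyset$;
\item polynomials $c,c'\in H^0(B,-K)[t]$ of degree at most $1$;
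\item a polynomial $R\in H^0(B,-2K)[t]$ of degree at most $4$ such that
\begin{equation}\label{eq:cong}
R\equiv c^2 \pmod{p_1p_2},\qquad R\equiv c'^2\pmod{p_3p_4}.
\end{equation}
\end{itemize}
Once the $t_j$, $c$ and $c'$ are given, $R$ is determined by its coefficient of $t^4$, which is arbitrary. So $\cP$ is Zariski open in an affine space.

For a point of $\cP$ let $Y=\{y^2=R\}$ be the double cover of $\IP^1\times B$. It has trivial dualizing sheaf. Write $R=c^2+p_1p_2g$ and put $u:=y-c$, $v:=y+c$. Near the fibres over $t_1$ and $t_2$, and after trivializing $K$ locally, $Y$ is the preimage of $Q$ under a map $M\to\IC^5$ from a smooth fourfold. We replace it by $M\times_{\IC^5}\widetilde Q$. This is independent of the trivialization and changes nothing outside the two fibres. We do the same with $t_3,t_4,c'$ and call the result $W$.

The four $\IP^1$ factors give line bundles $P_1,\dots,P_4$ on $W$, where $P_j$ is trivialized outside the fibre over $t_j$. Their sum is ample over $Y$.

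\begin{prop}\label{pr:family}
\begin{enumerate}
\item The schemes $W$ form a flat projective family over $\cP$ of local complete intersections of dimension three.
\item If $Y$ is normal, then $W$ is integral and $\omega_W\cong\cO_W$.
\item Every smooth $W$ is a deformation of $Z$, by a parallel transport respecting $F$, the $P_j$ and all $H\in\Pic(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $W\to Y$ has fibres of dimension at most one and is an isomorphism outside the preimage $\Delta$ of $\Sing Q$. We have $\Delta\subset\{y=p_1p_2p_3p_4=0\}$, so $\dim\Delta\le2$ and $\dim W\le3$. Locally $W$ is cut out by five equations in the smooth eightfold $M\times\widetilde Q$. This gives (1).

The same five equations cut out $Y$ in $M\times Q$. By adjunction $\omega_W$ is therefore the pullback of $\omega_Y$. By the chain rule $\Delta\subset\Sing Y$. If $Y$ is normal, the preimage of $\Delta$ in $W$ thus has dimension at most two. Since $W$ is Cohen--Macaulay of pure dimension three, it is integral. This gives (2).

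Take distinct $t_j$, $c=c'=0$ and $R=p_1p_2p_3p_4f$. Then $W$ is the blow-up of the ideals $(y,p_j)$, which is $Z$, and the two meanings of $P_j$ agree. The locus in $\cP$ where $W$ is smooth is Zariski open, hence connected. This gives (3).
\end{proof}

\section{Characterization of Borcea--Voisin threefolds}

The next three subsections prove the following result.

\begin{theorem}\label{th:cone}
Let $X$ be a Calabi--Yau threefold. Let $\varphi\colon H^2(Z,\IZ)\to H^2(X,\IZ)$ be an isomorphism that preserves the cubic form and $c_2$ and sends ample classes to ample classes. Then $X$ is one of the threefolds $W$ of Section~\ref{ss:family}, for a deformation of $(S,\sigma)$, and $\varphi$ is a parallel transport.
\end{theorem}

We use $\varphi$ to regard $F$, $H$, $P_j$, $\Gamma$ and $V$ as living in the cohomology of $X$. The numerical statements of Lemma~\ref{le:Z} then hold on $X$, and every nef class of $Z$ is nef on $X$. We fix an ample class $A$ on $B$.

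\subsection{The double cover}\label{ss:cover}

By Theorem~\ref{th:oguiso}, $F$ and $A$ are semiample on $X$. They define morphisms with connected fibres
\[
h\colon X\to\IP^1,\qquad \pi\colon X\to B',
\]
where $B'$ is a normal projective surface. A general fibre $X_t$ of $h$ has trivial canonical bundle, class $\lambda F$ with $\lambda>0$, and Euler number $24\lambda$. So it is a K3 surface and $\lambda=1$.

Every ample class $H$ of $B$ is likewise semiample on $X$. It contracts the same curves as $A$, because $mA-H$ and $mH-A$ are nef for $m\gg0$. So every $H\in\Pic(B)$ is the pullback of a $\IQ$-divisor of $B'$. The class of a general fibre $\Gamma'$ of $\pi$ is a positive multiple of $A^2$. Hence $\Gamma'=d\,\Gamma$, where $d=P_1\cdot\Gamma'$ is a positive integer.

Let $L'\subset H^2(X_t,\IZ)$ be the image of $H^2(X,\IZ)$. By Lemma~\ref{le:tsen} it is primitive, the corresponding image for $Z$ is $L$, and $\varphi$ induces an isometry $\psi\colon L\to L'$. The classes $H|_{X_t}$ span $L'_\IQ$, which contains an ample class. So $\pi$ contracts no curve of $X_t$, and $X_t\to B'$ is finite of degree $F\cdot\Gamma'=2d$. In particular $\psi(q^*A)$ is ample.

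\begin{lemma}\label{le:degree}
We have $d=1$.
\end{lemma}

\begin{proof}
The surface $B$ maps birationally to $\IP^2$ or to a smooth rational normal scroll. Let $H$ be the pullback of the hyperplane class. It is big and base point free on $B$, and $-(K\cdot H)_B=e+2$, where $e:=(H^2)_B$.

Put $\cE:=h_*\cO_X(H)$. The higher direct images vanish by the relative Kawamata--Viehweg theorem. Riemann--Roch on $X_t$ and on $X$ gives
\[
\operatorname{rk}\cE=e+2,\qquad \chi(\cE)=\tfrac1{12}\,c_2\cdot H=e+2,
\]
so $\deg\cE=0$. Moreover $H^0(\cE(-1))=H^0(X,H-F)=0$, because $H-F$ is negative on the covering curves $\Gamma'$. Thus $\cE$ is trivial, and $H^0(X,H)\to H^0(X_t,H)$ is bijective.

Suppose that $H|_{X_t}$ has base points. Then $H|_{X_t}=aG+N$, where $|G|$ is an elliptic pencil and $N$ is a fixed smooth rational curve with $G\cdot N=1$ \cite[Chapter~2, \S3]{huybrechts}. As $t$ varies, these curves $N$ sweep out a divisor in the base locus of $|H|$ on $X$. So $N\in L'$, and $G\in L'$ by primitivity. The class $\psi^{-1}(G)$ on $S$ has square $0$ and degree $1$ with respect to the big and base point free class $q^*H$. By Riemann--Roch it moves, so $S$ is covered by curves mapping birationally onto lines. This is impossible on a K3 surface.

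Therefore $|H|$ maps $X_t$ onto a non-degenerate surface in $\IP^{e+1}$, which has degree at least $e$. Since $(H|_{X_t})^2=2e$, this map has degree at most $2$. It is the restriction of the rational map defined by $|H|$ on $X$, which factors through $\pi$ because $H\cdot\Gamma'=0$. Hence $2d\le2$.
\end{proof}

It follows that $B'=X_t/\sigma'$ for an involution $\sigma'$. This involution is non-symplectic, since otherwise $X$ would carry a non-zero holomorphic $2$-form. So $B'$ is smooth. The pullback of $H^2(B',\IQ)$ to $X_t$ factors through $X$ and contains all the classes $H|_{X_t}$. Thus the invariant lattice of $\sigma'$ is $L'$.

By Proposition~\ref{pr:nikulin}, $\psi$ is induced by a deformation of $(S,\sigma)$ to $(X_t,\sigma')$. This deformation identifies $\Pic(B)$ with $\Pic(B')$, respecting the intersection form and $K$. Under this identification $\varphi(H)=\pi^*H$, as one checks on $X_t$, and $A$ is ample on $B'$.

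The morphism $(h,\pi)$ has degree two. Let
\[
X\xrightarrow{\ \mu\ }Y\longrightarrow\IP^1\times B'
\]
be its Stein factorization. The normal double cover $Y$ has trivial canonical class. It therefore has an equation $y^2=R$ with $R\in H^0(\IP^1,\cO(4))\otimes H^0(B',-2K)$.

\begin{lemma}\label{le:generated}
The fibres of $\mu$ have dimension at most one, and $R^1\mu_*\cO_X=0$. Each $\cO_X(P_j)$ is generated by its sections locally over $Y$, and $\sum P_j$ is positive on every curve contracted by $\mu$.
\end{lemma}

\begin{proof}
A divisor $G$ contracted to a point lies in $V$ and satisfies $A\cdot G^2=0$. By Lemma~\ref{le:Z}(5) it is a multiple of $F$. Then $A^2\cdot G=0$ gives $G=0$, which is absurd. The vanishing of $R^1\mu_*\cO_X$ is the Grauert--Riemenschneider theorem.

By Lemma~\ref{le:Z}(6), $\sum a_jP_j$ is positive on the contracted curves for all $a_j>0$. Hence each $P_j$ is non-negative on them. For a proper morphism with fibres of dimension at most one and $R^1\mu_*\cO_X=0$, such a line bundle is relatively generated \cite[Theorem 12.1]{lipman}.
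\end{proof}

\subsection{The four sections}\label{ss:sections}

\begin{prop}\label{pr:sections}
Each class $P_j$ is represented on $X$ by a prime divisor that lies in a fibre of $h$ and maps birationally onto $B'$.
\end{prop}

\begin{proof}
The generic fibre of $\pi$ has genus one, and $P_j$ has degree one on it. So there $P_j$ is linearly equivalent to a unique rational point. Let $P\subset X$ be the closure of this point.

We may assume that $A$ is very ample on $B'$. Let $\Sigma\in|A|$ be general and put $T:=\pi^{-1}(\Sigma)$. This is a smooth elliptic surface with $K_T=A|_T$ and
\[
\chi(\cO_T)=\tfrac1{12}\,c_2\cdot A=-(K\cdot A)_B .
\]
The class $D:=P_j|_T$ satisfies $D^2=(K\cdot A)_B$, $K_T\cdot D=(A^2)_B$ and $F\cdot D=0$. By Riemann--Roch,
\[
\chi(\cO_T(D))=-\tfrac12\big((K\cdot A)_B+(A^2)_B\big)=\chi(\cO_\Sigma).
\]
The sheaf $\cM:=\pi_*\cO_T(D)$ is invertible and $R^1\pi_*\cO_T(D)$ is torsion, so $\deg\cM\ge0$. The evaluation map gives
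\[
D\sim P|_T+N+\pi^*\cM,
\]
with $N$ effective and contained in fibres of $\pi$. We intersect with the nef class $F$:
\[
0=F\cdot P|_T+F\cdot N+2\deg\cM.
\]
All three terms vanish. In particular $h$ contracts the curves $P|_T$. These sweep out $P$ and any two of them meet, so $P$ lies in a fibre of $h$, and $P\in V$.

The components of $N$ are contracted by $\mu$, so $D\cdot N\ge0$. The curve $P|_T$ is a section of $T\to\Sigma$, so adjunction gives $(P|_T)^2=(K\cdot A)_B=D^2$. Since $P|_T\equiv D-N$ numerically, we obtain
\[
A\cdot(P_j-P)^2=N^2=2D\cdot N\ge0.
\]
By Lemma~\ref{le:Z}(5), $P_j-P$ is a multiple of $F$. It has degree zero on $\Gamma$, so $P_j=P$.
\end{proof}

From now on $P_j$ denotes this prime divisor and $t_j:=h(P_j)$. We choose the coordinate $t$ so that all $t_j$ are finite, and again put $p_j=t-t_j$. The image $\overline P_j:=\mu(P_j)$ is finite and birational over $B'$, hence isomorphic to it. So there are sections $c_j\in H^0(B',-K)$, possibly zero, with
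\[
\overline P_j=\{t=t_j,\ y=c_j\},\qquad R(t_j)=c_j^2.
\]

\begin{lemma}\label{le:w}
Over $t\ne\infty$, and after trivializing $K$ locally, the line bundle $\cO_X(P_j)$ is generated by the rational functions $1$ and $w_j:=(y+c_j)/p_j$.
\end{lemma}

\begin{proof}
The ideal of $\overline P_j$ is $I=(p_j,y-c_j)$. In $\cO_Y/(p_j)=\cO_{B'}[y]/(y^2-c_j^2)$, the annihilator of $y-c_j$ is generated by $y+c_j$. Hence $\cO_Y(\overline P_j)=\mathcal Hom(I,\cO_Y)$ is generated by $1$ and $w_j$. By Lemma~\ref{le:generated} it suffices to show that the inclusion $\mu_*\cO_X(P_j)\subset\cO_Y(\overline P_j)$ is an equality.

Since $\omega_X$ and $\omega_Y$ are trivial and $R^1\mu_*\cO_X=0$, dividing by $\cO_Y$ gives an inclusion
\[
\mu_*\omega_{P_j}\subset\mathcal Ext^1(\cO_{\overline P_j},\cO_Y)\cong\omega_{B'}.
\]
As $B'$ is smooth, the trace map of a resolution of $P_j$ gives an injection $\omega_{B'}\to\mu_*\omega_{P_j}$. The composite is a non-zero endomorphism of a line bundle on a projective variety, hence an isomorphism. So the inclusion is an equality.
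\end{proof}

\subsection{Proof of Theorem~\ref{th:cone}}\label{ss:identify}

\emph{Step 1: $Y$ comes from a point of $\cP$.} The classes $P_j$ are distinct, and at most two of these divisors can lie in one fibre of $h$. After renumbering, $\{t_1,t_2\}\cap\{t_3,t_4\}=\emptyset$. We claim that there is a polynomial $c$ of degree at most one with
\begin{equation}\label{eq:c}
c(t_1)=-c_1,\qquad c(t_2)=c_2,\qquad R\equiv c^2\pmod{p_1p_2}.
\end{equation}
For $t_1\ne t_2$ this is interpolation.

If $t_1=t_2$, then $c_1=-c_2\ne0$. Write $R\equiv c_2^2+p_1R_1\pmod{p_1^2}$. Since $A\cdot P_1\cdot P_2=0$, the set $\pi(P_1\cap P_2)$ is finite. By Lemma~\ref{le:w}, the function $w_2$ is regular along $P_1\setminus P_2$. Restricting the identity $w_2(y-c_2)=(R-c_2^2)/p_1$ to this set gives $-2c_2w_2=R_1$. The map $P_1\to B'$ is an isomorphism outside a finite subset of $B'$. So $R_1/c_2$ is regular in codimension one, hence is a section of $-K$. We take $c:=c_2+p_1R_1/(2c_2)$.

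We define $c'$ in the same way from $P_3$ and $P_4$. This gives a point of the space $\cP$ for $B'$, and a threefold $W\to Y$.

\emph{Step 2: $X\cong W$.} By~\eqref{eq:c}, the functions $u/p_1$ and $v/p_2$ differ from $w_1$ and $w_2$ by regular functions. The same holds for the second pair. By Lemma~\ref{le:w}, $\mu$ therefore lifts to a birational morphism $\nu\colon X\to W$, which pulls back the line bundle $P_j$ to $\cO_X(P_j)$. By Lemma~\ref{le:generated}, $\nu$ is finite.

By Proposition~\ref{pr:family}, $W$ is integral and Gorenstein with $\omega_W$ trivial, so $\nu$ is its normalization. By duality the conductor ideal in $\cO_X$ is isomorphic to $\omega_X\otimes\nu^*\omega_W^{-1}\cong\cO_X$. It thus contains a non-zero constant, and $\nu$ is an isomorphism.

\emph{Step 3: the marking.} Deform $(S,\sigma)$ to $(X_t,\sigma')$ as in Section~\ref{ss:cover}, and then apply Proposition~\ref{pr:family}(3). We get a parallel transport $\gamma$ from $Z$ to $X$ such that $\alpha:=\gamma^{-1}\varphi$ fixes $F$, the $P_j$ and all $H\in\Pic(B)$. It remains to show that $\alpha$ is a parallel transport.

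Since $\alpha$ preserves the cubic form, it preserves $V_0:=\{D\in V\mid A^2\cdot D=0\}$, which is the span of the $D_{ji}$. It also commutes with the operators $\theta_H$ on $V_0$ defined by $H\cdot D\cdot D'=A\cdot\theta_H(D)\cdot D'$. By Lemma~\ref{le:Z}(5),
\[
\theta_H(D_{ji})=\frac{(H\cdot C_i)_B}{(A\cdot C_i)_B}\,D_{ji}.
\]
Two disjoint curves $C_i$ can be numerically proportional only if both have square zero, that is, genus one. Suppose that the type is not $(10,8,0)$. Then the common eigenspaces of the $\theta_H$ are the spaces $V_i:=\langle D_{1i},\dots,D_{4i}\rangle$, and $\alpha$ preserves each of them. By~\eqref{eq:fibre}, $D_{ji}$ is the component of $F-2P_j$ in $V_i$. So $\alpha=\id$.

For the type $(10,8,0)$, $B$ is a rational elliptic surface with section, and $C$ consists of two smooth fibres. Then $Z=B\times_{\IP^1}B_1$, where $B_1$ is the rational elliptic surface resolving $(E\times\IP^1)/\pm1$. The sublattice $H^2(B_1,\IZ)$ is primitive in $H^2(Z,\IZ)$, since $Z\to B_1$ has a section. Over $\IQ$ it is spanned by $V$ and the common fibre class $-K$, and its intersection form is proportional to $A\cdot D\cdot D'$. So $\alpha$ is determined by an isometry of $H^2(B_1,\IZ)$ fixing the canonical class.

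These isometries form the group $E_8\rtimes W(E_8)$, and it is classical that all of them are monodromy operators of rational elliptic surfaces. Indeed $E_8$ acts by translations on a general such surface, and $W(E_8)$ is the monodromy group of the del Pezzo surfaces of degree one. Sharing a singular fibre with $B$ is a proper closed analytic condition, so the corresponding loops can be moved off this locus. They then give loops of smooth fibre products with $B$, which realize $\alpha$. \qed

\subsection{Main result}\label{ss:main}

Let $\cB$ be the smallest class of Calabi--Yau threefolds that contains the threefolds $Z$ and is closed under deformation and birational equivalence.

\begin{theorem}\label{th:main}
Let $X\in\cB$, let $X'$ be any Calabi--Yau threefold, and let $\varphi\colon H^2(X,\IZ)\to H^2(X',\IZ)$ be an isomorphism. The following are equivalent.
\begin{enumerate}
\item[(i)] $\varphi$ is a parallel transport.
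\item[(ii)] $\varphi$ is induced by a diffeomorphism under which K\"ahler forms of $X$ and $X'$ are joined by a path of symplectic forms.
\item[(iii)] $\varphi$ preserves the cubic form, $c_2$ and all the $N_\beta$, and $\varphi(\cK(X))$ meets $\cK(X')$.
\end{enumerate}
In particular, each of {\rm(ii)} and {\rm(iii)} implies that $X'$ is a complex deformation of $X$.
\end{theorem}

\begin{proof}
K\"ahler forms can be chosen smoothly along a path of K\"ahler manifolds, so (i) implies (ii). The orientation, the Chern classes and the Gromov--Witten invariants are invariant under symplectic deformation. With Theorem~\ref{th:wilson}(2), this shows that (ii) implies (iii).

Say that $X$ has property $(*)$ if (iii) implies (i) for all $X'$ and $\varphi$. This depends only on the deformation class of $X$. We may assume throughout that $X$ and $X'$ are very general.

We first show that (iii) implies $\varphi(\cK(X))=\cK(X')$. If $\varphi(\cK(X))\not\subset\cK(X')$, then by convexity $\varphi(\cK(X))$ contains a boundary point $D$ of $\cK(X')$. Since $D^3>0$, this point lies on a wall. By Theorem~\ref{th:wilson}(3), there is a class $\beta\ne0$ with $D\cdot\beta=0$ and $N_\beta\ne0$. The corresponding class on $X$ is then effective and has degree zero on a K\"ahler class, which is absurd. The other inclusion is symmetric.

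The ample cone of $Z$ lies in $\cK(Z)$, and the integral points of $\cK(X')$ are ample on $X'$. So Theorem~\ref{th:cone} shows that $Z$ and its deformations have property $(*)$.

By Theorem~\ref{th:flop}, it remains to show that if $X\dashrightarrow X^+$ is an extremal flop and $X^+$ has $(*)$, then so has $X$. The flop extends over small deformations, so we may still assume that $X$ is very general and that the flop crosses a wall of $\cK(X)$. Let $\varphi$ satisfy (iii). It maps this wall to a wall of $\cK(X')$, whose contraction is small by Theorem~\ref{th:wilson}(4). Let $X'^+$ be the corresponding flop.

By Theorem~\ref{th:flop}, the induced map $\varphi^+\colon H^2(X^+,\IZ)\to H^2(X'^+,\IZ)$ preserves the cubic form, $c_2$ and the $N_\beta$. The two K\"ahler cones meet, since near a general point of the wall they are the same half-space. So $\varphi^+$ is a parallel transport.

The complement of countably many proper analytic subsets in a ball is path connected. We can therefore realize $\varphi^+$ by a path through very general fibres of Kuranishi families. By Theorem~\ref{th:wilson}(1) and (4), the transported wall defines a small contraction on each of these fibres. Its flop extends over a neighbourhood in the Kuranishi space, and finitely many such neighbourhoods cover the path. By uniqueness of flops, the flopped families agree at the points of the path where they overlap. They form a chain from $X$ to $X'$ that induces $\varphi$.
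\end{proof}

\begin{example}
Take the type $(1,1,1)$, so that $B=\IP^2$. This is the first threefold in the example of~\cite{ABS}, which is birational to a hypersurface of degree $12$ in $\IP(3,3,2,2,2)$. Let $X'$ be a very general Calabi--Yau threefold related to it as in (iii). By Theorem~\ref{th:cone}, $X'$ belongs to the irreducible family whose general member resolves the double cover
\[
y^2=p_1p_2p_3p_4\,f+\sum_{j=1}^4c_j^2\prod_{k\ne j}\frac{t-t_k}{t_j-t_k}
\]
of $\IP^1\times\IP^2$, where $f$ is a sextic and the $c_j$ are cubics. The equation has $28+40+4$ parameters. Subtracting $3+8$ for the automorphisms of $\IP^1\times\IP^2$ and $1$ for the scaling of $y$ leaves $60=h^{2,1}(Z)$. The quotients of products form the locus $c_j=0$, which has $20$ moduli.
\end{example}

\begin{remark}\label{rm:enriques}
For the type $(10,10,0)$ the Borcea--Voisin threefold has infinite fundamental group and Picard number $11$. Among projective threefolds with trivial canonical bundle and $b_1=0$, these two topological properties already determine its deformation class \cite{OS,HK}.
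\end{remark}

\section{Uniqueness of Borcea--Voisin mirrors}\label{s:cons}

We first fix the symplectic form itself, rather than its deformation class.

\begin{cor}\label{co:pol}
Let $(X,H)$ and $(X',H')$ be polarized Calabi--Yau threefolds with $X\in\cB$. They are symplectomorphic, for K\"ahler forms in the classes $H$ and $H'$, if and only if they are deformation equivalent as polarized varieties.
\end{cor}

\begin{proof}
One direction is Moser's theorem. Conversely, a symplectomorphism induces a parallel transport sending $H$ to $H'$, by Theorem~\ref{th:main}. Ampleness is open, so we may take $X$ and $X'$ very general and join them through very general fibres. On each of these the transported class lies in $\cK$, hence is ample.
\end{proof}

Now consider a family of Calabi--Yau threefolds near a large complex structure limit. It defines the following data (see~\cite{coxkatz}): the lattice $\Lambda$ of its canonical coordinates, a monodromy cone in $\Lambda_{\mathbb R}$, the normalized Yukawa coupling, and the linear form on $\Lambda$ given by the leading term of the genus one potential. Call $X$ an \emph{enumerative mirror} of these data if there is an isomorphism $\Lambda\cong H^2(X,\IZ)$ with three properties. It maps the interior of the cone into $\cK(X)$, the Yukawa coupling to the genus zero three-point function of $X$, and the linear form to the standard multiple of $c_2$.

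\begin{cor}\label{co:mirror}
If one enumerative mirror of given data belongs to $\cB$, then all enumerative mirrors of these data are complex deformations of it.
\end{cor}

\begin{proof}
Composing the isomorphisms with $\Lambda$ of two mirrors gives a map satisfying Theorem~\ref{th:main}(iii).
\end{proof}

By the main theorem of~\cite{ABS}, the class $\cB$ contains the projective crepant resolutions of the Berglund--H\"ubsch--Chiodo--Ruan orbifolds considered there. Corollary~\ref{co:mirror} needs no Delsarte equation and no condition on weights, and the competing mirror may come from any construction.

\begin{remark}
Corollary~\ref{co:mirror} is a uniqueness statement. We do not prove the enumerative identities for the Borcea--Voisin pairs; for results in that direction see \cite{voisin,schaug}. We also do not settle the questions of the introduction outside $\cB$, nor whether a diffeomorphism with a Borcea--Voisin threefold would suffice.
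\end{remark}

\end{document}
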